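\documentclass{amsart}

\title[Semisimple irreducible braided Hopf algebras]
{Semisimple irreducible braided Hopf algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 18M20}
\keywords{Hopf algebra in positive characteristic, Yetter--Drinfeld module, Frobenius--Schur indicator, Nagata's theorem}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\hit}{\rightharpoonup}
\newcommand{\YD}[1]{{}^{#1}_{#1}\mathcal{YD}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
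\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\begin{abstract}
Let $K$ be a semisimple and cosemisimple Hopf algebra over an algebraically closed field of characteristic $p>0$, and let $R$ be a finite-dimensional irreducible Hopf algebra in the category of Yetter--Drinfeld modules over $K$. We show that semisimplicity of $R$ forces its braiding to be symmetric, and that $R$ is then the function algebra of a finite $p$-group, placed in a Tannakian subcategory. This classifies, relative to the coradical, the semisimple Hopf algebras which retract onto their coradical. It extends both Nagata's theorem on finite group schemes and Masuoka's theorem on irreducible Hopf algebras.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

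We work over an algebraically closed field $k$ of characteristic $p>0$. All Hopf algebras and modules are finite-dimensional.

A Hopf algebra which is both semisimple and cosemisimple lifts to characteristic zero, by Etingof and Gelaki \cite{EG1}. Its antipode is an involution and its dimension is prime to $p$. By \c{S}tefan \cite{St}, there are finitely many such Hopf algebras in each dimension. These results rest on vanishing theorems which fail if cosemisimplicity is dropped, and one would like to know what new structure can then appear.

For cocommutative Hopf algebras the answer is Nagata's theorem \cite[IV, \S3, 3.6]{DG}. The semisimple ones are the smash products $k^G\# k\Gamma$, where $k^G$ is the function algebra of an abelian $p$-group $G$, and $\Gamma$ has order prime to $p$. Here $k\Gamma$ is the coradical, and $k^G$ is \emph{irreducible}, that is, its coradical is $k$. Masuoka \cite{Ma} removed cocommutativity in the case $\Gamma=1$: every semisimple irreducible Hopf algebra is $k^G$ for some finite $p$-group $G$. Wang \cite{W} gave a second proof. In another direction, Etingof, Ostrik and Venkatesh \cite[Theorem 8.1]{EOV} classified the semisimple Hopf algebras which are triangular.

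If one allows both a non-trivial coradical $K$ and a non-cocommutative coproduct, the smash product becomes a bosonization $R\#K$, in which $R$ is an irreducible Hopf algebra in the braided category $\YD{K}$ of Yetter--Drinfeld modules. The works just cited all have a symmetry at their disposal, and here there is none in sight. The graded Hopf algebra $\gr R$ need not be commutative in any sense. It contains a Nichols algebra, whose braiding is not restricted in advance. Our main result says that semisimplicity by itself produces the missing symmetry.

\begin{theorem}\label{thm:main}
Let $K$ be a semisimple and cosemisimple Hopf algebra. For an irreducible Hopf algebra $R$ in $\YD{K}$, with braiding $c\colon R\otimes R\to R\otimes R$ and product $m$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $R$ is semisimple as an algebra.
\item[(ii)] $R$ is semisimple, $c^2=\id$, and $m\circ c=m$.
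\item[(iii)] $R\cong\iota(k^G)$, where $G$ is a finite $p$-group, $Q$ is a finite group of order prime to $p$ acting on $G$ by automorphisms, and $\iota\colon\Rep Q\to\YD{K}$ is a fully faithful braided tensor functor.
\item[(iv)] The subalgebra generated by the space $P(R)$ of primitives is semisimple.
\end{itemize}
\end{theorem}

Nothing further is assumed about $K$; it need not be built from groups.

\begin{corollary}\label{cor:main}
Let $H$ be a Hopf algebra whose coradical $K$ is a Hopf subalgebra admitting a Hopf algebra retraction $H\to K$. Then $H$ is semisimple if and only if $K$ is semisimple and $H\cong\iota(k^G)\#K$, with $G$ and $\iota$ as in (iii) above. For these semisimple Hopf algebras $H$:
\begin{itemize}
\item[(1)] the antipode is an involution, as Kaplansky's fifth conjecture predicts;
\item[(2)] $H$ is cosemisimple if and only if $p\nmid\dim H$;
\item[(3)] there are finitely many isomorphism classes in each dimension.
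\end{itemize}
\end{corollary}

We deduce Theorem \ref{thm:main} from Masuoka's theorem and the following criterion for symmetry. The criterion does not involve semisimplicity, and applies in particular to Nichols algebras.

\begin{theorem}\label{thm:sym}
Let $K$ be as in Theorem \ref{thm:main}. For an irreducible Hopf algebra $R$ in $\YD{K}$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] The class of $R$ is not a zero divisor in the Grothendieck ring of $\YD{K}$.
\item[(b)] $R$ belongs to a Tannakian subcategory; see Definition \ref{def:tann}.
\end{itemize}
\end{theorem}

The proof uses no classification of Nichols algebras. Its key step, Lemma \ref{lem:key}, implies that the zeros of the Hilbert polynomial of $\gr R$, taken with coefficients in the Grothendieck ring, are stable under $z\mapsto z^n$ for $p\nmid n$. It is obtained from the rotation operators which define the higher Frobenius--Schur indicators of Kashina, Sommerh\"auser and Zhu \cite{KSZ} and of Ng and Schauenburg \cite{NS}. We take Brauer traces of these operators. Brauer traces of cyclic shifts were recently used by Guo, Li and Lu \cite{GLL} for Hopf algebras of dimension prime to the characteristic. The proof ends with a comparison of $p$-adic and complex absolute values, in the spirit of Burnside's arguments on group characters.

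We do not know whether the retraction in Corollary \ref{cor:main} exists automatically when $H$ is semisimple; see Remark \ref{rem:open}.

\section{Preliminaries}

We write $\Delta(a)=\sum a_1\otimes a_2$, $\varepsilon$ and $S$ for the coproduct, counit and antipode of a Hopf algebra $E$. An object $C$ of $\YD{E}$ is a left module with a left coaction $\delta(w)=\sum w_{-1}\otimes w_0$ such that
\begin{equation}\label{eq:yd}
\delta(aw)=\sum a_1w_{-1}S(a_3)\otimes a_2w_0 .
\end{equation}
The braiding is $c(w\otimes w')=\sum w_{-1}w'\otimes w_0$.

From now on $K$ is semisimple and cosemisimple, and $\cB=\YD{K}$. We identify $\cB$ with the category of modules over the Drinfeld double $D=D(K)$. This Hopf algebra is again semisimple and cosemisimple. Hence $p\nmid\dim D$, and $S^2=\id$ on $K$ and on $D$ \cite{EG1}. Every simple $D$-module has dimension prime to $p$ \cite{L}.

A Hopf algebra $R$ in $\cB$ is irreducible if and only if some iterate of the reduced coproduct vanishes on $R^+=\operatorname{Ker}\varepsilon$. Its coradical filtration then consists of subobjects, and $B=\gr R=\bigoplus_{i\ge0}B(i)$ is a graded Hopf algebra in $\cB$ with $B(0)=k$ and $P(B)=B(1)\cong P(R)$. The iterated coproduct gives embeddings
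\begin{equation}\label{eq:emb}
B(i)\hookrightarrow B(1)^{\otimes i}.
\end{equation}
Since $\cB$ is semisimple, $B\cong R$ as objects.

\begin{proposition}\label{prop:maschke}
For a Hopf algebra $R$ in $\cB$, the following are equivalent.
\begin{itemize}
\item[(a)] $R$ is semisimple.
\item[(b)] There is a morphism $k\to R$ in $\cB$, $1\mapsto\Lambda$, with $R^+\Lambda=0$ and $\varepsilon(\Lambda)=1$.
\item[(c)] $R\#K$ is semisimple.
\end{itemize}
\end{proposition}

\begin{proof}
(a) $\Rightarrow$ (b). The right annihilator of $R^+$ is a subobject of $R$, and by (a) the counit maps it isomorphically onto $k$.

(b) $\Rightarrow$ (c). If $\Lambda_K$ is the integral of $K$ with counit $1$, then $\Lambda\#\Lambda_K$ is a left integral of $R\#K$ with counit $1$.

(c) $\Rightarrow$ (a). The normalized integral on $K$ gives an $R$-bimodule retraction $R\#K\to R$. So each $R$-module $M$ is a direct summand of $(R\#K)\otimes_RM$. The latter is projective over $R\#K$, and hence over $R$.
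\end{proof}

\begin{definition}\label{def:tann}
A \emph{Tannakian subcategory} of $\cB$ is the essential image of a $k$-linear, fully faithful braided tensor functor $\iota\colon\Rep Q\to\cB$, where $Q$ is a finite group of order prime to $p$, and $\Rep Q$ has its usual symmetry.
\end{definition}

Such a subcategory is closed under subobjects. Its Hopf algebras are the $\iota(J)$, where $J$ is an ordinary Hopf algebra on which $Q$ acts by automorphisms. The functor $\iota$ preserves primitives, and it preserves and reflects irreducibility. By Proposition \ref{prop:maschke} (b), it preserves and reflects semisimplicity of Hopf algebras. For ordinary Hopf algebras we will use the following result.

\begin{theorem}[Masuoka {\cite[Theorem 0.1, Proposition 1.3]{Ma}}]\label{thm:mas}
An irreducible Hopf algebra $J$ is semisimple if and only if the subalgebra generated by $P(J)$ is semisimple. This happens precisely when $J\cong k^G$ for a finite $p$-group $G$.
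\end{theorem}

The next proposition is the link between Theorems \ref{thm:main} and \ref{thm:sym}.

\begin{proposition}\label{prop:pos}
If a Hopf algebra $R$ in $\cB$ is semisimple, then its class is not a zero divisor in the Grothendieck ring $G_0(\cB)$.
\end{proposition}

\begin{proof}
The smash product $R\#D$ is semisimple, since $R$ and $D$ are \cite[7.4.2]{Mo}. For a simple $R\#D$-module $M$ and a simple $D$-module $W$, set $m_{MW}=\dim\Hom_D(W,M)$. This is the multiplicity of $M$ in the induced module $R\otimes W$. Hence multiplication by the class of $R$ has the matrix
\[
\dim\Hom_D(W',R\otimes W)=\dim\Hom_{R\#D}(R\otimes W',R\otimes W)=\sum_M m_{MW'}m_{MW}.
\]
The modules $M$ killed by $R^+$ contribute the identity matrix, and the others contribute a positive semidefinite matrix. The sum is therefore positive definite.
\end{proof}

We now fix some notation in characteristic zero. Let $\mathcal O$ be the ring of Witt vectors of $k$, let $\Omega$ be an algebraic closure of its fraction field, and let $v$ be the valuation of $\Omega$ with $v(p)=1$. We fix an embedding into $\mathbb C$ of the algebraic numbers in $\Omega$.

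The \emph{Brauer trace} $\Br(f)\in\mathcal O$ of an endomorphism $f$ of a $k$-vector space is the sum of the Teichm\"uller lifts of its eigenvalues, counted with algebraic multiplicity. It is additive in exact sequences. It vanishes if the space is a direct sum of $s>1$ subspaces, $p\nmid s$, which $f$ permutes cyclically. Indeed, $f$ is then conjugate to $\zeta f$, where $\zeta$ is a primitive $s$th root of unity.

For $C\in\YD{D}$, the \emph{twist} $\theta_C(w)=\sum w_{-1}w_0$ is a natural automorphism, with inverse $w\mapsto\sum S(w_{-1})w_0$. It satisfies
\begin{equation}\label{eq:bal}
\theta_{C\otimes C'}=c_{C',C}\,c_{C,C'}\,(\theta_C\otimes\theta_{C'}).
\end{equation}
Its order divides $(\dim D)^3$, and the same holds in characteristic zero \cite{EG2}. For simple $C$ we identify $\theta_C$ with a root of unity in $\mathcal O$, of order prime to $p$.

Each $W\in\cB$ gives two objects $W_+$ and $W_-$ of the center $\YD{D}$ of $\cB$, with half-braidings $c_{W,Y}$ and $c_{Y,W}^{-1}$ ($Y\in\cB$), respectively. The functor $W\mapsto W_+$ is braided, and the double braiding of $W_+$ with any $U_-$ is the identity. Since $D$ is factorizable, the simple objects of $\YD{D}$ are the $W_+\otimes U_-$ with $W,U$ simple. The twist of $W_+\otimes U_-$ is $\theta_W\theta_U^{-1}$, where $\theta_W:=\theta_{W_+}$. See \cite[Chapter 8]{EGNO}.

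By \cite{EG1}, $K$ lifts to a Hopf algebra over $\mathcal O$, and so do $D$ and $D(D)$. As algebras these lifts are products of matrix algebras over $\mathcal O$, so modules and their homomorphisms lift too. Over $\Omega$ we obtain a modular category with the same Grothendieck ring as $\cB$. Set
\[
\cA=G_0(\cB)\otimes\Omega .
\]
This is a commutative semisimple algebra, with the simple objects $W$ as a basis. Let $T$ be the linear automorphism of $\cA$ given by $T(W)=\theta_WW$. We need two standard facts on the algebra maps $\chi\colon\cA\to\Omega$, which we call \emph{characters}.
\begin{itemize}
\item[(C1)] $\chi(W)$ is an algebraic integer, all of whose conjugates have absolute value at most $\dim W$.
\item[(C2)] The coefficients of the primitive idempotent $e_\chi$ belonging to $\chi$ have valuation $\ge0$.
\end{itemize}
The first comes from the Perron--Frobenius theorem. For the second, the characters are indexed by the simple objects $U$, and the orthogonality relations for the $S$-matrix give $e_\chi=\frac{(\dim U)^2}{\dim D}\sum_W\chi(W^*)W$; see \cite[Sect.~8.14]{EGNO}.

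\section{The rotation on $\Hom_E(C,X^{\otimes n})$}

Let $E$ be any Hopf algebra, and let $X$ be an $E$-module with a linear automorphism $\psi$ such that
\begin{equation}\label{eq:psi}
\psi(S^2(a)x)=a\,\psi(x)\qquad(a\in E,\ x\in X).
\end{equation}
Let $C\in\YD{E}$ and $n\ge1$. For $f\in\Hom_E(C,X^{\otimes n})$, write $f(w)=\sum f'(w)\otimes f''(w)$ in $X\otimes X^{\otimes(n-1)}$, and define
\begin{equation}\label{eq:rho}
(\rho f)(w)=\sum f''(w_0)\otimes\psi\bigl(S(w_{-1})f'(w_0)\bigr).
\end{equation}
By \eqref{eq:yd} and \eqref{eq:psi},
\begin{align*}
(\rho f)(aw)&=\sum a_3f''(w_0)\otimes\psi\bigl(S^2(a_4)S(w_{-1})S(a_1)a_2f'(w_0)\bigr)\\
&=a\cdot(\rho f)(w).
\end{align*}
Thus the \emph{rotation} $\rho$ is an endomorphism of $\Hom_E(C,X^{\otimes n})$. It is natural in $C$.

Take first $E=D$, $X=Y$ simple, and $\psi=\id$. We then write $\nu_n(C,Y)=\Br(\rho)$. This is additive in $C$, and we extend it linearly to $Y\in\cA$.

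\begin{proposition}\label{prop:ind}
Let $W,U$ run over the simple objects of $\cB$.

(1) For simple $Y$, we have $\nu_1(W_+\otimes U_-,Y)=\theta_W^{-1}\theta_U\dim\Hom_D(W\otimes U,Y)$.

(2) If $p\nmid n$ and $y\in\cA$ is invertible, then the matrix $\bigl(\nu_n(W_+\otimes U_-,y)\bigr)_{W,U}$ is invertible.
\end{proposition}

\begin{proof}
Iterating \eqref{eq:rho} gives $(\rho^nf)(w)=\sum S(w_{-1})\cdot f(w_0)=f(\theta_C^{-1}w)$. The case $n=1$ is (1).

Let $p\nmid n$, and let $C$ and $Y$ be simple. Formula \eqref{eq:rho} defines a lift of $\rho$ over $\mathcal O$. By the computation just made, this lift has finite order prime to $p$. Its trace is therefore $\nu_n(C,Y)$. This trace is a generalized Frobenius--Schur indicator in characteristic zero, and the formula of Ng and Schauenburg \cite[Sect.~5]{NS} (see also \cite[Sect.~3]{BJT}) reads
\[
\nu_n(C,Y)=\frac1{\dim D}\sum_{C'}s(C,C')\,\theta_{C'}^{\,\pm n}\dim\Hom_D(C',Y).
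\]
Here $C'$ runs over the simple objects of the center, and $s$ is its $S$-matrix. The sign, and the choice between $s$ and its complex conjugate, are fixed by orientation conventions and will not matter.

For $C=W_+\otimes U_-$ and $C'=W'_+\otimes U'_-$, we have $s(C,C')=s'_{WW'}s''_{UU'}$, where $s'$ and $s''$ are the invertible $S$-matrices of the two factors. So the matrix in (2) equals
\[
\frac1{\dim D}\;s'\,T^{\pm n}\,N(y)\,T^{\mp n}\,{}^ts'',
\]
where $N(y)$ is linear in $y$ and $N(Y)_{W'U'}=\dim\Hom_D(W',Y\otimes U'^*)$. Up to a permutation of columns, $N(y)$ is the matrix of multiplication by $y$. This proves (2).
\end{proof}

Now let $B=\bigoplus_{i\ge0}B(i)$ be a graded Hopf algebra in $\cB$ with $B(0)=k$. Write $B=\bigoplus_\alpha W_\alpha$, where $W_\alpha$ is simple and has degree $i_\alpha$. Set
\[
\beta(t)=\sum_\alpha W_\alpha\,t^{i_\alpha}\in\cA[t].
\]
Since $\beta(0)=1$, the inverse $\beta(t)^{-1}$ is an $\cA$-valued rational function, which we also regard as a power series. The proof of Theorem \ref{thm:sym} rests on the next lemma.

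\begin{lemma}\label{lem:key}
There are roots of unity $\lambda_\alpha\in\mathcal O$ of order prime to $p$, with $\lambda_\alpha=1$ for $i_\alpha=0$, such that $\gamma(t)=\sum_\alpha\lambda_\alpha W_\alpha\,t^{i_\alpha}$ has the following properties.

(1) $T^{-1}\bigl(\beta(t)^{-1}\bigr)=\gamma(t)^{-1}$.

(2) Let $z\in\Omega$ and $n\ge1$ with $p\nmid n$. If $\gamma(z^n)$ is invertible in $\cA$, then so is $\beta(z)$.
\end{lemma}

\begin{proof}
Regard $B$ as the Hopf algebra $B_+$ in $\YD{D}$, and form the bosonization $E=B\#D$. It is a graded Hopf algebra with $E(0)=D$. Let $\pi\colon E\to D$ be the projection, and denote the action of $D$ on $B$ by $d\hit b=\sum d_1bS(d_2)$.

\emph{Step 1: the module $X$.} Consider the coinduced module
\[
X=\{x\in E^*\mid x(da)=\varepsilon(d)x(a)\ \ (d\in D,\ a\in E)\},\qquad (ax)(a')=x(a'a).
\]
It is graded, with the functionals supported on $E(i)$ in degree $-i$. Since $D$ is semisimple, $X$ is injective, and hence so is $X^{\otimes n}$. We have $bd=\sum d_2(S(d_1)\hit b)$, so restriction to $B$ is an isomorphism of $D$-modules $X\cong B^*$.

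The map $\psi(x)=x\circ S^2$ satisfies \eqref{eq:psi}. It is $D$-linear, preserves degrees, is the identity on $X(0)=k\varepsilon$, and has finite order \cite{R1}. Choose a composition series of the graded $D$-module $X$ which is stable under $\psi$. Its factors are the $W_\alpha^*$, in degrees $-i_\alpha$. On $W_\alpha^*$ the map $\psi$ induces a scalar, and we let $\lambda_\alpha$ be its Teichm\"uller lift. Put $\gamma^*(t)=\sum_\alpha\lambda_\alpha W_\alpha^*\,t^{i_\alpha}$.

\emph{Step 2: a trace formula.} Fix $n$ prime to $p$. Let $C=\bigoplus_{j\ge0}C(j)$ be a graded Yetter--Drinfeld module over $E$. With the coaction $(\pi\otimes\id)\delta$, each $C(j)$ is an object of $\YD{D}$, and we set
\[
\ch C=\sum_j[C(j)]\,t^j\in G_0(\YD{D})[t].
\]
The rotation preserves the space $\Hom^m_E(C,X^{\otimes n})$ of maps which lower degrees by $m$. Define the polynomial
\[
\mu_n(C)=\sum_{m\ge0}\Br\bigl(\rho\mid\Hom_E^m(C,X^{\otimes n})\bigr)\,t^m .
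\]
We claim that
\begin{equation}\label{eq:trace}
\mu_n(C)=\nu_n\bigl(\beta_+(t)^{-1}\ch C,\ \gamma^*(t^n)\bigr).
\end{equation}
Here $\beta_+(t)$ is the image of $\beta(t)$ under $W\mapsto W_+$, and $\nu_n$ is extended bilinearly over $\Omega[[t]]$.

We first treat induced modules. For $V\in\YD{D}$ placed in degree $j$, let $M(V)=E\otimes_DV$, with coaction
\[
a\otimes w\mapsto\sum a_1w_{-1}S(a_3)\otimes(a_2\otimes w_0).
\]
This is a graded Yetter--Drinfeld module over $E$. Over $D$ it is isomorphic to $B_+\otimes V$, so $\ch M(V)=t^j\beta_+(t)[V]$. Since $1\otimes V$ is a subcomodule, the restriction isomorphism
\[
\Hom_E(M(V),X^{\otimes n})\cong\Hom_D(V,X^{\otimes n})
\]
respects the rotations \eqref{eq:rho}.

On the right-hand side, $\rho$ involves only $\psi$ and the action of $D$. It therefore preserves the filtration induced by the tensor product filtration of $X^{\otimes n}$, where $X$ carries the composition series of Step 1. The associated graded space is
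\[
\bigoplus_{\alpha_1,\dots,\alpha_n}\Hom_D(V,\,W_{\alpha_1}^*\otimes\cdots\otimes W_{\alpha_n}^*),
\]
and $\rho$ shifts the indices cyclically. A non-constant index has an orbit of length $s>1$ dividing $n$. As $p\nmid s$, this orbit contributes $0$ to the Brauer trace. The constant index $(\alpha,\dots,\alpha)$ contributes $t^{j+ni_\alpha}\lambda_\alpha\nu_n(V,W_\alpha^*)$ to $\mu_n(M(V))$. This proves \eqref{eq:trace} for $M(V)$.

In general, let $\eta(C)\in\Omega[[t]]$ be the difference of the two sides of \eqref{eq:trace}. It is additive in exact sequences, because $X^{\otimes n}$ is injective. Suppose that $C$ lies in degrees $\ge j$. Then $t^j$ divides $\eta(C)$, because $X$ lies in degrees $\le0$. Moreover $\delta(C(j))\subset D\otimes C(j)$, so the action gives a morphism $\phi\colon M(C(j))\to C$ of graded Yetter--Drinfeld modules, which is bijective in degree $j$. Hence
\[
\eta(C)=\eta(\operatorname{Coker}\phi)-\eta(\operatorname{Ker}\phi),
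\]
and both modules on the right lie in degrees $\ge j+1$. Repeating this, we see that every power of $t$ divides $\eta(C)$. This proves \eqref{eq:trace}.

\emph{Step 3: the choice of $C$.} Let $U\in\cB$ be simple. Place $U_-$ in degree $0$, let $E$ act on it through $\pi$, and let $E$ coact through $D\subset E$. We check that this is a Yetter--Drinfeld module over $E$. Condition \eqref{eq:yd} is equivalent to
\[
\sum a_1u_{-1}\otimes a_2u_0=\sum(a_1u)_{-1}a_2\otimes(a_1u)_0\qquad(a\in E,\ u\in U).
\]
The elements $a$ satisfying this form a subalgebra containing $D$, so we may take $a=b\in B$. Then the left side is $\kappa(b\otimes u)$, where $\kappa(b\otimes u)=\sum bu_{-1}\otimes u_0$. The right side is
\[
\sum(b_{-1}u)_{-1}\,b_0\otimes(b_{-1}u)_0=\kappa\bigl(c_{U_-,B_+}\,c_{B_+,U_-}(b\otimes u)\bigr),
\]
by the relation $db=\sum(d_1\hit b)d_2$. The two sides agree, since this double braiding is the identity.

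Write $\beta(t)^{-1}=\sum_W\tau_W(t)W$. For $C=U_-$, formula \eqref{eq:trace} becomes
\begin{equation}\label{eq:system}
\sum_W\tau_W(t)\,\nu_n\bigl(W_+\otimes U_-,\gamma^*(t^n)\bigr)=\mu_n(U_-)\in\Omega[t].
\end{equation}

Suppose that $\gamma(z^n)$ is invertible. Then so is $\gamma^*(z^n)$. As $U$ varies, \eqref{eq:system} is a linear system for the $\tau_W(t)$ with polynomial coefficients, and by Proposition \ref{prop:ind} (2) its matrix is invertible at $t=z$. So no $\tau_W(t)$ has a pole at $z$. This proves (2).

Finally take $n=1$. The space $\Hom_E(U_-,X)\cong\Hom_D(U,k)$ is zero unless $U=k$. For $U=k$ it is spanned by the map $1\mapsto\varepsilon$, which is fixed by $\rho$. So $\mu_1(U_-)=\delta_{U,k}$. By Proposition \ref{prop:ind} (1), the left side of \eqref{eq:system} is $\theta_U$ times the coefficient of $U^*$ in $\gamma(t)\cdot T^{-1}(\beta(t)^{-1})$. This product therefore equals $1$, which proves (1).
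\end{proof}

\begin{remark}
Step 2 imitates the expansion of a character in terms of Verma modules. Part (1) plays the role of the familiar constraint which the Casimir operator imposes on the terms of the Weyl denominator.
\end{remark}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sym}}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
(a) $\Rightarrow$ (b). We apply Lemma \ref{lem:key} to $B=\gr R$. By (a), the element $\beta(1)=[R]$ is invertible in $\cA$.

\emph{Step 1: the zeros.} Let $Z$ be the set of $z\in\Omega$ for which $\beta(z)$ is not invertible. It is the finite set of poles of $\beta(t)^{-1}$, and it contains neither $0$ nor $1$. By Lemma \ref{lem:key} (1) it is also the set of poles of $\gamma(t)^{-1}$. So by Lemma \ref{lem:key} (2) it is stable under $z\mapsto z^n$ whenever $p\nmid n$. Being finite, $Z$ consists of roots of unity. Since $1\notin Z$, the order of each of them is divisible by $p$.

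\emph{Step 2: comparison of absolute values.} Put $r=\dim R$. Let $\chi$ be a character, and let $\xi$ be one of the numbers
\[
\chi(\beta(1))=\sum_\alpha\chi(W_\alpha),\qquad\chi(\gamma(1))=\sum_\alpha\lambda_\alpha\chi(W_\alpha).
\]
The polynomials $\chi(\beta(t))$ and $\chi(\gamma(t))$ have constant term $1$, and their zeros lie in $Z$. So $\xi$ is a product of numbers $1-\zeta$, where $\zeta$ is a root of unity of order divisible by $p$.

If the order of $\zeta$ is not a power of $p$, then it is not a prime power, and $1-\zeta$ is an algebraic unit. Otherwise some power of $1-\zeta$ is $p$ times a unit. Consequently the geometric mean of the absolute values of the conjugates of $\xi$ equals $p^{v(\xi)}$. Taking $\chi=\dim$, we find $r=p^{v(r)}$.

By (C1), all conjugates of $\xi$ have absolute value at most $r$. Hence $v(\xi)\le v(r)$, and equality forces $|\xi|=r$. In that case each term of the sum defining $\xi$ has absolute value $\dim W_\alpha$, and has the same argument as the term of degree $0$, which is $1$. So if we put
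\begin{align*}
\Xi_\beta&=\{\chi\mid\chi(W_\alpha)=\dim W_\alpha\text{ for all }\alpha\},\\
\Xi_\gamma&=\{\chi\mid\lambda_\alpha\chi(W_\alpha)=\dim W_\alpha\text{ for all }\alpha\},
\end{align*}
then $r/\chi(\beta(1))$ equals $1$ for $\chi\in\Xi_\beta$, and has positive valuation otherwise. The same holds for $\gamma$. By (C2),
\begin{equation}\label{eq:cong}
r\,\beta(1)^{-1}\equiv\sum_{\chi\in\Xi_\beta}e_\chi,\qquad
r\,\gamma(1)^{-1}\equiv\sum_{\chi\in\Xi_\gamma}e_\chi,
\end{equation}
where $\equiv$ means that all coefficients of the difference have positive valuation.

\emph{Step 3: symmetry.} Let $\cE$ be the fusion subcategory of $\cB$ whose simple objects are the simple summands of the tensor powers of $B$. Let $|\cE|=\sum_{W\in\cE}(\dim W)^2$; here and below, sums over $\cE$ run over its simple objects.

Suppose that $\chi\in\Xi_\gamma$, and that $W$ is a simple summand of $W_{\alpha_1}\otimes\cdots\otimes W_{\alpha_m}$. On this tensor product, $|\chi|$ equals the dimension. By (C1), it follows that
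\[
\chi(W)=\omega_W\dim W,\qquad\omega_W=(\lambda_{\alpha_1}\cdots\lambda_{\alpha_m})^{-1}.
\]
In particular $\omega_{W''}=\omega_W\omega_{W'}$ for every simple summand $W''$ of $W\otimes W'$.

Thus $\Xi_\gamma$, if it is non-empty, consists of all extensions to $\cA$ of the character $W\mapsto\omega_W\dim W$ of $G_0(\cE)\otimes\Omega$. The second sum in \eqref{eq:cong} is then the primitive idempotent belonging to this character. The same reasoning applies to $\Xi_\beta$, which contains $\dim$, with all $\omega_W$ replaced by $1$. So
\[
\sum_{\chi\in\Xi_\beta}e_\chi=\sum_{W\in\cE}\frac{\dim W}{|\cE|}\,W,\qquad
\sum_{\chi\in\Xi_\gamma}e_\chi=\sum_{W\in\cE}\omega_W^{-1}\frac{\dim W}{|\cE|}\,W\ \text{ or }\ 0 .
\]
By Lemma \ref{lem:key} (1) at $t=1$, together with \eqref{eq:cong},
\[
\sum_{W\in\cE}\theta_W^{-1}\frac{\dim W}{|\cE|}\,W\equiv\sum_{\chi\in\Xi_\gamma}e_\chi .
\]
Since $p\nmid\dim W$, we have $v(\dim W/|\cE|)\le0$. Hence $\Xi_\gamma$ is non-empty, and $v(\theta_W^{-1}-\omega_W^{-1})>0$ for all simple $W\in\cE$. Both $\theta_W$ and $\omega_W$ are roots of unity of order prime to $p$, so they are equal. The twist of $W\otimes W'$ is therefore the scalar $\theta_W\theta_{W'}$. By \eqref{eq:bal}, the braiding of $\cE$ is a symmetry.

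\emph{Step 4: there are no odd elements.} The category $\cE$ is the module category of a quotient Hopf algebra of $D$. This quotient is triangular, semisimple and cosemisimple. By \cite[Theorem 6.1]{EG3}, there are a finite group $Q$ of order prime to $p$ and a central element $u\in Q$ with $u^2=1$, such that $\cE$ is equivalent to the symmetric category of $Q$-modules regarded as superspaces with parity $u$. Let $B'$ be the graded Hopf superalgebra corresponding to $B$.

Suppose $u\ne1$. By \eqref{eq:emb} and the definition of $\cE$, there is a non-zero odd element $x\in B'(1)$. Its square is primitive of degree $2$, so $x^2=0$. Choose a functional $\ell$ supported on the odd part of $B'(1)$, with $\ell(x)=1$. Then $\partial=(\ell\otimes\id)\Delta$ satisfies $\partial(xb)=b-x\,\partial(b)$. So left multiplication by $x$ is an odd operator whose kernel equals its image. Hence the even and odd parts of $B'$ have the same dimension.

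This says that $[R]$ is killed by the superdimension $G_0(\cE)\to\mathbb Z$, which is a ring homomorphism. But $[R]$ is invertible in $\cA$, and hence in the subalgebra $G_0(\cE)\otimes\Omega$. This contradiction shows that $u=1$, so $\cE$ is Tannakian. It contains $R\cong B$.

(b) $\Rightarrow$ (a). Write $R=\iota(J)$. By \cite[Proposition 1.1]{Ma}, $(\gr J)^*$ is the restricted enveloping algebra of its Lie algebra $L$ of primitives. By the PBW theorem, the Brauer character of $J^*$ takes the value $\prod_\zeta(1+\zeta+\cdots+\zeta^{p-1})$ at $q\in Q$, where $\zeta$ runs over the lifted eigenvalues of $q$ on $L$. These have order prime to $p$, so the value is non-zero. Thus $[J]$ is invertible in $G_0(\Rep Q)\otimes\Omega$, and $[R]$ is invertible in $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the observations following Definition \ref{def:tann}, (iii) implies (ii) and (iv). Clearly (ii) implies (i). It remains to derive (iii) from either (i) or (iv).

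Let $R'$ be $R$ in case (i), and the subalgebra generated by $P(R)$ in case (iv). It is a semisimple irreducible Hopf algebra in $\cB$ which contains $P(R)$. By Proposition \ref{prop:pos} and Theorem \ref{thm:sym}, it lies in a Tannakian subcategory $\iota(\Rep Q)$. By \eqref{eq:emb}, so does $R$. Thus $R\cong\iota(J)$ for an irreducible Hopf algebra $J$ with an action of $Q$, and either $J$ or its subalgebra generated by $P(J)$ is semisimple. Theorem \ref{thm:mas} gives $J\cong k^G$ for a finite $p$-group $G$. The action of $Q$ on $J$ comes from an action on $G$, so (iii) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \cite{R2} we have $H\cong R\#K$, where $R$ is a Hopf algebra in $\YD{K}$. As a coalgebra $R\cong H/HK^+$, so $R$ is irreducible. The coradical $K$ is cosemisimple, and it is semisimple if $H$ is \cite[3.2.3]{Mo}. The first assertion now follows from Proposition \ref{prop:maschke} and Theorem \ref{thm:main}.

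(1) For $b\in R$ we have $S_H(b)=\sum S_K(b_{-1})S_R(b_0)$, where the coaction is that of $K$. Since $S_K^2=\id$ and $S_R^2=\id$, it follows that $S_H^2$ acts on $R$ by the natural automorphism $\sigma\colon w\mapsto\sum S_K(w_{-1})\hit w_0$ of objects of $\cB$. On a simple object $W=\iota(V)$, $\sigma$ is a scalar $\sigma_W$, and
\[
\sigma_W\dim W=\mathrm{ev}\circ c_{W,W^*}\circ\mathrm{coev}=\dim V\qquad\text{in }k,
\]
because $\iota$ is braided. Tensor functors preserve Frobenius--Perron dimensions, so $\dim V=\dim W$. This number is prime to $p$. Hence $\sigma_W=1$, and $S_H^2=\id$.

(2) We have $\dim H=|G|\dim K$ with $p\nmid\dim K$, and $H$ is cosemisimple exactly when $G=1$.

(3) There are finitely many possibilities for $K$ \cite{St}, and each $\YD{K}$ has finitely many Tannakian subcategories. For each of these we may fix one pair $(Q,\iota)$, since the proof above works with any choice. There remain finitely many groups $G$, and finitely many actions of $Q$ on each.
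\end{proof}

\begin{remark}
Let $K=k\Gamma$ with $p\nmid|\Gamma|$. The modules with trivial coaction form a Tannakian subcategory, and for $G$ abelian this gives Nagata's Hopf algebras. Other subcategories can make $R$ non-commutative in the usual sense. For example, let $p$ be odd and $\Gamma=(\mathbb Z/2)^2$. Then
\[
R=k\langle x,y\rangle/(xy+yx,\ x^p-x,\ y^p-y)
\]
occurs, with $x,y$ primitive and with the diagonal braiding $q_{11}=q_{22}=1$, $q_{12}=q_{21}=-1$. It corresponds to $G=(\mathbb Z/p)^2$.
\end{remark}

\begin{remark}\label{rem:open}
Let $H$ be a semisimple Hopf algebra whose coradical $K$ is a Hopf subalgebra, with no retraction given. Then $\gr H=B\#K$, and Lemma \ref{lem:key} applies to $B$. By Theorem \ref{thm:sym}, $B$ lies in a Tannakian subcategory as soon as $[B]$ is not a zero divisor. We can verify this condition only through Proposition \ref{prop:pos}, which needs a semisimple algebra inside $\YD{K}$, and hence the retraction. Whether a retraction always exists is a Hopf algebra analogue of the Schur--Zassenhaus theorem, which we leave open. Nor do our results cover semisimple Hopf algebras whose coradical is not a subalgebra.
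\end{remark}

\end{document}
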